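# The double ramification hierarchy of Witten's r-spin class for all r: closed formulas and quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buryak and Guéré found the Miura transformation between the r-spin double ramification (DR) hierarchy and the Gelfand–Dickey hierarchy for r = 3, 4, 5. Such a transformation is now known to exist for every r. We determine it in closed form for every r, together with all DR Hamiltonian densities: they are the images of their genus-zero counterparts under one explicit linear operator. This evaluates, in all genera, the r-spin λ_g-integrals over DR cycles with two nonzero weights. We also prove a quantum version. For every r, the same transformation identifies the quantum DR hierarchy with a limit of the Feigin–Frenkel integrals of motion of the W-algebra of sl_r.

## 1. Introduction

### 1.1. Previous results

Buryak [Bu] attached the DR hierarchy to any cohomological field theory (CohFT) and conjectured that it is Miura equivalent to the Dubrovin–Zhang (DZ) hierarchy. For Witten's r-spin class, the DZ hierarchy is the Gelfand–Dickey hierarchy [FSZ].

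* Buryak and Guéré [BG, Theorem 1.1] proved the conjecture for r = 3, 4, 5, with explicit transformations. Their proof uses a computer calculation of Hodge integrals for each r.
* Blot, Lewański and Shadrin [BLS] and Blot, Sauvaget and Shadrin [BSS] proved the conjecture in general, in the strong form of [BDGR1], building on [BGR, BS]. There the coefficients of the transformation are intersection numbers with DR cycles or with sums over decorated trees. They still have to be evaluated in each theory; see [BCMS] for recent work in rank one.
* Buryak and Rossi [BR2] quantized the DR hierarchy. The quantization was computed for r = 2 in [BR2], for r = 3, 4 in [BDGR2], and for the singularity D₄ in [CR]. It quantizes the first Gelfand–Dickey bracket. The older quantum hierarchy of Feigin and Frenkel [FF] quantizes the second bracket.

We use the equivalence theorem of [BLS, BSS] as an input. To our knowledge, Theorems A, B, C below and Theorem 2 in §3 are new.

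### 1.2. The closed formula

Fix r ≥ 2 and put
$$\kappa=\frac{\varepsilon}{\sqrt{-r}},\qquad D=\kappa\partial_x,\qquad L=D^r+\sum_{i=0}^{r-2}f_iD^i .$$
The Weyl symbol of a pseudo-differential operator is
$$\sigma\Big(\sum a_iD^i\Big)=e^{-\frac\kappa2\partial_x\partial_p}\sum a_ip^i .$$
Write $\ell(x,p)=\sigma(L)=p^r+\sum_{i=0}^{r-2}\ell_ip^i$. The $\ell_i$ and the $f_i$ are related by an invertible linear substitution.

Let res denote the coefficient of $D^{-1}$, or of $p^{-1}$ in the expansion at infinity. For $1\le\alpha\le r-1$ and $d\ge-1$, put
$$C_{\alpha,d}=\frac{(-1)^d}{\prod_{i=0}^{d+1}(\frac\alpha r+i)},\qquad h_{\alpha,d}=C_{\alpha,d}\operatorname{res}L^{\frac\alpha r+d+1},\qquad \theta_{\alpha,d}=C_{\alpha,d}\operatorname{res}\ell^{\frac\alpha r+d+1}.$$
The power of $\ell$ is an ordinary commutative power, so $\theta_{\alpha,d}\in\mathbb C[\ell_0,\dots,\ell_{r-2}]$. Set
$$w^{r-\alpha}=h_{\alpha,-1},\qquad v^{r-\alpha}=\theta_{\alpha,-1}.$$
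The $w^\alpha$ are the DZ coordinates. The $v^\alpha$ are the flat coordinates of the $A_{r-1}$ Frobenius manifold, and the $\theta_{\alpha,d}$ are its genus-zero Hamiltonian densities.

Let $B(t)=\frac12\operatorname{sgn}(t)-t$ for $|t|<1$. This is the 1-periodic sawtooth function with mean zero. Define a linear map $\mathcal S$ from $\mathbb C[\ell_0,\dots,\ell_{r-2}]$ to differential polynomials by $\mathcal S(1)=1$ and by comparing coefficients of $p_1,\dots,p_n$ in
$$\mathcal S\big(\ell(p_1)\cdots\ell(p_n)\big)=\int_{[0,1]^n}\exp\Big(\kappa\sum_{i\ne j}B(t_i-t_j)\,\partial_{x_i}\partial_{p_j}\Big)\prod_{i=1}^n\ell(x_i,p_i)\Big|_{x_i=x}\,dt. \tag{1}$$
Only finitely many terms of the exponential contribute. Lemma 4 shows that the definition is consistent.

Let $u^\alpha$ be the DR coordinates and $g_{\alpha,d}$ the DR densities, recalled in §2. The r-spin metric is $\eta_{\alpha\gamma}=\delta_{\alpha+\gamma,r}$.

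**Theorem A.** *For every r ≥ 2, the Miura transformation from the Gelfand–Dickey hierarchy to the r-spin DR hierarchy is*
$$u^\alpha=\mathcal S(v^\alpha).$$
*It takes the first Gelfand–Dickey bracket to $\eta\partial_x$. For all α and all d ≥ −1,*
$$g_{\alpha,d}=\mathcal S(\theta_{\alpha,d})=\sum_{k\ge0}\frac1{k!}\,\partial_x^k\,\frac{\partial^kh_{\alpha,d+k}}{\partial (f_{0,x})^k}. \tag{2}$$
*Here $f_{0,x}=\partial_xf_0$, and the sum is finite.*

Let $c_{g,n}$ denote the r-spin CohFT. For a polynomial $\ell=p^r+\sum_{i\le r-2}\ell_ip^i$ with constant coefficients, put
$$\ell^{[a]}(p)=\int_{-1/2}^{1/2}\ell(p+\kappa at)\,dt .$$

**Theorem B.** *Let $\mathbf v=\sum_\mu v^\mu(\ell)e_\mu$. For all r and all d ≥ 0,*
$$\sum_{2g+n>0}\frac{\varepsilon^{2g}}{n!}\int_{\overline{\mathcal M}_{g,n+2}}\lambda_g\,\mathrm{DR}_g(-a,a,0,\dots,0)\,\psi_1^d\,c_{g,n+2}(e_\alpha\otimes e_\gamma\otimes\mathbf v^{\otimes n})=\frac{\partial\theta_{\alpha,d}}{\partial v^\gamma}\big(\ell^{[a]}\big).$$

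Thus the all-genus series is the genus-zero series evaluated at a shifted point.

### 1.3. The quantum statement

Set ε = 1 and fix ħ ∈ ℂ*. Let $\mathcal W$ be the W-algebra of $\mathfrak{sl}_r$ with deformation parameter τ, where τ → 0 is the limit of large central charge. Lift the polynomials $\mathcal S(v^\alpha)$ to homogeneous fields $U^\alpha\in\mathcal W$, and put
$$J^\alpha=U^\alpha+\delta^\alpha_1\,i\hbar/\tau .$$

**Theorem C.** *For every r ≥ 2, the $J^\alpha$ become free bosons as τ → 0. The limit of the span of the Feigin–Frenkel integrals, written in normal ordering on the circle, is exactly the span of the quantum r-spin DR Hamiltonians. This span is the full centralizer of one normally ordered classical Hamiltonian.*

The limit is defined in §6, and Theorem 7 is the precise statement.

**Sources of ideas.** Formula (1) was suggested by Feynman's device of fixing the centre of mass of a closed path [FH]. The same sawtooth propagator appears in [FFS]. The operator Π in §3 is the usual Taylor projector of the Weyl algebra. Section 6 uses the plane-to-cylinder change of ordering [Zh], and the last step of Lemma 8 is a known property of the Hopf equation, cf. [LZ]. Heisenberg vertex algebras were applied to the quantum dispersionless KdV hierarchy in [Wa].

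## 2. Conventions and quoted results

Consider a CohFT $c_{g,n}$ with basis $e_\alpha$, unit $e_1$ and metric η. Write $u^\alpha_k=\partial_x^ku^\alpha$. A differential polynomial is a series in ε whose $\varepsilon^n$-coefficient is a power series in the $u^\alpha$ and a polynomial in their derivatives, with at most n derivatives in each monomial. We write $\bar f=\int f\,dx$ for the class of f modulo constants and total derivatives.

The DR densities [Bu, BR1] are $g_{\alpha,-1}=\eta_{\alpha\mu}u^\mu$ and, for d ≥ 0,
$$g_{\alpha,d}=\sum_{\substack{g\ge0,\ n\ge1\\2g+n>1}}\frac{\varepsilon^{2g}}{n!}\sum_{k_1+\dots+k_n=2g}\Big([a_1^{k_1}\cdots a_n^{k_n}]\int\lambda_g\mathrm{DR}_g\big({-}\textstyle\sum a_i,a_1,\dots,a_n\big)\psi_1^d\,c_{g,n+1}(e_\alpha\otimes\bigotimes_i e_{\alpha_i})\Big)\prod_i u^{\alpha_i}_{k_i}.$$
The DR hierarchy has Hamiltonians $\bar g_{\alpha,d}$ and Poisson operator $\eta\partial_x$. The string equation reads $\partial g_{\alpha,d+1}/\partial u^1=g_{\alpha,d}$ [BR1].

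The normal coordinates $\tilde u^\alpha$ of [BDGR1] are given by
$$\eta_{\alpha\mu}\tilde u^\mu=\frac{\delta\bar g_{\alpha,0}}{\delta u^1}=\frac{\partial g_{1,0}}{\partial u^\alpha}. \tag{3}$$
The two expressions agree because both are the generating series of the integrals of
$$\lambda_g\mathrm{DR}_g\big({-}\textstyle\sum a_i,0,a_1,\dots,a_n\big)\,c_{g,n+2}(e_1\otimes e_\alpha\otimes\bigotimes_i e_{\alpha_i}).$$

We use the following results.

**(I1) Divisibility** ([BDGR1]; see [BGR, Lemma 2.1]). Let g ≥ 1, and let π forget a marked point of weight b. Then the polynomial class $\lambda_g\,\pi_*\mathrm{DR}_g$ is divisible by $b^2$.

**(I2) Strong DR/DZ equivalence** (conjectured in [BDGR1, §7], proved in [BLS, BSS]). Let F be the descendant potential. There is a unique $\mathcal P=\sum_{g\ge1}\varepsilon^{2g}\mathcal P_g$, with $\mathcal P_g$ of differential degree 2g−2, such that $F+\mathcal P(w^{\rm top})|_{x=0}$ contains no monomial $\varepsilon^{2g}\prod t^{\alpha_i}_{d_i}$ with $\sum d_i\le2g-2$. The transformation
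$$\tilde u^\alpha=w^\alpha+\eta^{\alpha\mu}\partial_x\partial_{t^\mu_0}\mathcal P$$
identifies the Hamiltonians and Poisson bracket of the DZ hierarchy with those of the DR hierarchy in normal coordinates. Semisimplicity is not required.

**(I3) Witten's r-spin conjecture** [FSZ]. The r-spin DZ hierarchy has the coordinates $w^\alpha$ and Hamiltonians $\bar h_{\alpha,d}$ of §1.2. Its bracket is the first Gelfand–Dickey bracket, normalized as in [BG, §4.4]. Our formulas are those of [BG, §4.4] after multiplying the Lax operator by $\kappa^r$.

**Weights.** In the r-spin theory, give $f_i$ and $\ell_i$ weight r−i. Give $u^\alpha$, $v^\alpha$ and $w^\alpha$ weight r+1−α. Give $\partial_x$ and p weight 1, and ε weight 0. Then $h_{\alpha,d}$ and $\theta_{\alpha,d}$ have weight
$$N_{\alpha,d}=\alpha+1+r(d+1).$$

Witten's class $c_{g,n}(\bigotimes e_{\alpha_i})$ has complex degree $\frac1r\big((r-2)(g-1)+\sum(\alpha_i-1)\big)$. Hence the integral of $\lambda_{g-j}\mathrm{DR}_g\,\psi_1^d\,c_{g,n+1}(e_\alpha\otimes\bigotimes e_{\alpha_i})$ vanishes unless
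$$\sum_i(r+1-\alpha_i)+2g=N_{\alpha,d}-rj. \tag{4}$$
In particular, $g_{\alpha,d}$ is a polynomial of weight $N_{\alpha,d}$.

## 3. A formula for every CohFT

Put $\partial_0=\partial/\partial u^1$ and $\partial_1=\partial/\partial u^1_x$. Then $\partial_0$ commutes with $\partial_x$ and $\partial_1$, and
$$[\partial_1,\partial_x]=\partial_0,\qquad\text{so}\qquad \partial_1\partial_x^k=\partial_x^k\partial_1+k\,\partial_x^{k-1}\partial_0 .$$
This gives the following rule.

> (∗) If coordinates $y^\alpha$ satisfy $\partial_0y^\alpha=\delta^\alpha_1$ and $\partial_1y^\alpha=0$, then $\partial_0=\partial/\partial y^1$ and $\partial_1=\partial/\partial y^1_x$.

**Lemma 1.** *For every CohFT, $\partial_1g_{\alpha,d}=0$. The normal coordinates satisfy the hypothesis of (∗).*

*Proof.* The case d = −1 is clear. For d ≥ 0, put $A=\sum a_i$. We must show that
$$\int_{\overline{\mathcal M}_{g,n+2}}\lambda_g\mathrm{DR}_g(-A-b,a_1,\dots,a_n,b)\,\psi_1^d\,c_{g,n+2}(e_\alpha\otimes\textstyle\bigotimes_i e_{\alpha_i}\otimes e_1)$$
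has no term linear in b. In genus zero it does not depend on b.

Let g ≥ 1, and let π forget the last point. The CohFT class is a pullback under π, and
$$\psi_1^d=\pi^*\psi_1^d+\Delta\cdot\pi^*\psi_1^{d-1}.$$
Here Δ is the divisor where the first and last points collide, and the second term is absent for d = 0.

By (I1), the first term contributes a multiple of $b^2$. On $\Delta\cong\overline{\mathcal M}_{g,n+1}$, the class $\lambda_g\mathrm{DR}_g$ restricts to $\lambda_g\mathrm{DR}_g(-A,a_1,\dots,a_n)$, because on compact type the DR cycle is pulled back by the Abel–Jacobi section. So the second term does not depend on b.

Finally, (3) gives $\partial_1\tilde u^\mu=0$ and $\eta_{\alpha\mu}\partial_0\tilde u^\mu=\partial g_{1,-1}/\partial u^\alpha=\eta_{\alpha1}$. ∎

Call a sequence $(h_d)_{d\ge-1}$ of differential polynomials a *tower* if $\partial_0h_{d+1}=h_d$ for all d.

**Theorem 2.** *Fix a CohFT and an index α. Let $(h_d)$ be any tower with $\bar h_d=\bar g_{\alpha,d}$ for all d ≥ 0. Then for all d ≥ −1,*
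$$g_{\alpha,d}=\sum_{k\ge0}\frac{(-\partial_x)^k}{k!}\,\frac{\partial^kh_{d+k}}{\partial(\tilde u^1_x)^k}. \tag{5}$$
*In particular, if $\partial_1h_d=0$ for all d, then $h_d=g_{\alpha,d}$.*

*Proof.* By Lemma 1, $\partial/\partial\tilde u^1_x=\partial_1$. For a tower h, denote the right side of (5) by $(\Pi h)_d$. Its k-th term is $O(\varepsilon^k)$, so the series converges.

The sequence $g=(g_{\alpha,d})_d$ is a tower, and Πg = g by Lemma 1. It remains to show that Π(h−g) = 0.

For d ≥ 0, write $h_d-g_{\alpha,d}=\partial_x\zeta_d+\text{const}$. For d ≥ −1, put $\xi_d=\partial_0\zeta_{d+1}$. Applying $\partial_0$ gives
$$h_d-g_{\alpha,d}=\partial_x\xi_d\qquad(d\ge-1).$$
So $\xi_d-\zeta_d$ is constant for d ≥ 0. Hence $\partial_0\xi_d=\xi_{d-1}$, and ξ is a tower. Therefore
$$\partial_1^k\partial_x\xi_{d+k}=\partial_x\partial_1^k\xi_{d+k}+k\,\partial_1^{k-1}\xi_{d+k-1}.$$
After multiplication by $(-\partial_x)^k/k!$, the sum over k telescopes to zero. ∎

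**Corollary 3.** *For the CohFT of any ADE singularity, in particular for the r-spin theory, $w^\alpha=\tilde u^\alpha$. The Miura transformation from the DZ hierarchy to the DR hierarchy is*
$$\eta_{\alpha\mu}u^\mu=\sum_{k\ge0}\frac{(-\partial_x)^k}{k!}\frac{\partial^k\Omega_{\alpha,k;1,0}}{\partial(w^1_x)^k},$$
*where $\Omega_{\alpha,k;1,0}$ is $\partial^2F/\partial t^\alpha_k\partial t^1_0$ written as a differential polynomial in w.*

*Proof.* The class $c_{g,n}$ has degree $\hat c(g-1)+\sum q_{\alpha_i}$, where $0\le q_\alpha\le\hat c<1$. A nonzero correlator of genus g ≥ 1 therefore has
$$\sum d_i=(3-\hat c)(g-1)+\sum(1-q_{\alpha_i})>2g-2 .$$
Thus $\mathcal P=0$ in (I2), so $w=\tilde u$ and the DZ and DR Hamiltonians coincide.

The DZ densities $\Omega_{\alpha,d+1;1,0}$ form a tower by the string equation for F. Apply Theorem 2 with d = −1. ∎

## 4. Proof of Theorem A

By Corollary 3 and (I3), we have $w=\tilde u$ and $\bar h_{\alpha,d}=\bar g_{\alpha,d}$. The first Gelfand–Dickey bracket equals $\eta\partial_x$ in the coordinates u.

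By weight, each of $-f_0$ and $-\ell_0$ equals $w^1$ plus a differential polynomial in $w^2,\dots,w^{r-1}$. The other $f_i$ and $\ell_i$ do not involve $w^1$. Rule (∗) therefore gives, in the coordinates f and ℓ respectively,
$$\partial_0=-\frac\partial{\partial f_0}=-\frac\partial{\partial\ell_0},\qquad\partial_1=-\frac\partial{\partial f_{0,x}}=-\frac\partial{\partial\ell_{0,x}}. \tag{6}$$

We have $\partial L^s/\partial f_0=sL^{s-1}$ and $\partial\ell^s/\partial\ell_0=s\ell^{s-1}$. So $(h_{\alpha,d})_d$ and $(\theta_{\alpha,d})_d$ are towers.

Theorem 2 now shows that $g_{\alpha,d}$ equals the sum in (2). That sum is finite because $\partial_1^kh_{\alpha,d+k}$ has weight $N_{\alpha,d}-k$. It remains to prove $g_{\alpha,d}=\mathcal S(\theta_{\alpha,d})$.

**Lemma 4.** *The map $\mathcal S$ is well defined and preserves weight. Moreover $\partial_0\mathcal S=\mathcal S\partial_0$ and $\partial_1\mathcal S=0$.*

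*Proof.* The right side of (1) is symmetric in the $p_i$, and the exponent has weight zero. Expand the exponential. We use two observations.

(a) If neither $\partial_{x_i}$ nor $\partial_{p_i}$ occurs in a term, then $t_i$ does not occur. The sum of these terms is the operator for the other n−1 factors.

(b) If $\partial_{x_i}$ and $\partial_{p_i}$ occur exactly once in total, then $t_i$ occurs in exactly one factor $B(\pm(t_i-t_j))$. Its integral over $t_i$ is zero.

By (a), the coefficient of $p_i^r$ on the right of (1) is the same expression with n−1 factors. By (b), the coefficient of $p_i^{r-1}$ is zero. So (1) is consistent with $\ell_r=1$ and $\ell_{r-1}=0$.

Differentiation in $\ell_0$ replaces one factor $\ell(x_i,p_i)$ by 1, summed over i. So (a) and (6) give $\partial_0\mathcal S=\mathcal S\partial_0$.

Differentiation in $\ell_{0,x}$ replaces one factor by $x_i-x$. Such a factor survives only if it receives exactly one $\partial_{x_i}$ and no $\partial_{p_i}$. So (b) and (6) give $\partial_1\mathcal S=0$. ∎

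**Lemma 5.** *For every integer m ≥ 1, the difference $\mathcal S(\operatorname{res}\ell^{m/r})-\operatorname{res}L^{m/r}$ is a total x-derivative.*

*Proof.* We first treat integer powers, and then interpolate in the exponent.

*Step 1: integer powers.* Put
$$E=\frac\kappa2\sum_{i\ne j}\operatorname{sgn}(t_i-t_j)\,\partial_{x_i}\partial_{p_j},\qquad T_x=\sum_it_i\partial_{x_i},\qquad T_p=\sum_jt_j\partial_{p_j}.$$
The exponent in (1) equals
$$E-\kappa\,T_x\sum_j\partial_{p_j}+\kappa\,T_p\sum_i\partial_{x_i}.$$
All these operators commute. On the diagonal $x_i=x$, $p_i=p$, the two sums become the total derivatives $\partial_p$ and $\partial_x$. Write ≡ for equality modulo total x-derivatives. Then
$$\mathcal S(\ell(p)^n)\equiv\sum_{k\ge0}\frac{(-\kappa\partial_p)^k}{k!}M_k(n),\qquad M_k(n)=\int_{[0,1]^n}T_x^k\,e^E\prod_i\ell(x_i,p_i)\Big|_{\rm diag}dt. \tag{7}$$
For each ordering of the $t_i$, the operator $e^E$ is the n-fold Moyal product, which is the composition law of Weyl symbols. Hence $M_0(n)=\sigma(L^n)$.

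*Step 2: polynomiality in n.* By homogeneity,
$$M_k(n)=\sum_jM_{k,j}(n)\,p^{rn+k-j},$$
where $M_{k,j}(n)$ has weight j and vanishes for k > j.

Expand $T_x^k$, $e^E$ and all the factors ℓ. Call an index i *active* in a term if $\partial_{x_i}$ or $\partial_{p_i}$ occurs, or if a non-leading monomial of $\ell(x_i,p_i)$ is chosen. A term contributing to $M_{k,j}$ has at most 2j active indices. Each inactive index contributes only a factor $p^r$. By symmetry,
$$M_{k,j}(n)=\sum_{q\le2j}\binom nq M_{k,j,q},$$
with $M_{k,j,q}$ independent of n. So $M_{k,j}(n)$ is a polynomial in n.

Apply the same count to the m-th Moyal power of $\sigma(L^{1/r})=p+O(p^{-1})$. It shows that the coefficient of $p^{m-j}$ in $\sigma(L^{m/r})$ is a polynomial in m. This polynomial equals $M_{0,j}(m/r)$ when r divides m, and hence for all m.

*Step 3: interpolation.* Write $\ell^s=\sum_jA_j(s)p^{rs-j}$. Each $A_j(s)$ is a polynomial in s. By (7),
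$$\mathcal S(A_j(s))\equiv M_{0,j}(s)+\sum_{k=1}^j(-\kappa)^k\binom{rs+k-j}{k}M_{k,j}(s)$$
for every positive integer s. Both sides are polynomials in s, so this holds for every s.

Take s = m/r and j = m+1. Every binomial coefficient becomes $\binom{k-1}k=0$. Therefore
$$\mathcal S(\operatorname{res}\ell^{m/r})\equiv\operatorname{res}\sigma(L^{m/r})=\operatorname{res}L^{m/r}.$$
The last equality holds because a p-derivative has no residue. ∎

By Lemma 4, $(\mathcal S\theta_{\alpha,d})_d$ is a tower killed by $\partial_1$. By Lemma 5, its integrals are $\bar h_{\alpha,d}=\bar g_{\alpha,d}$. Theorem 2 gives $g_{\alpha,d}=\mathcal S(\theta_{\alpha,d})$. The case d = −1 is $u^\alpha=\mathcal S(v^\alpha)$. This proves Theorem A. ∎

## 5. Proof of Theorem B, and examples

*Proof of Theorem B.* In (1), substitute
$$\ell(x,p)=\ell(p)+\delta\,\mu(p)e^{ax},\qquad\delta^2=0,\quad\deg\mu\le r-2 .$$
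Consider the term in which the i-th factor is $\mu(p_i)e^{ax_i}$. No other factor depends on x, so the exponent reduces to $\kappa a\sum_{j\ne i}B(t_i-t_j)\partial_{p_j}$.

As $t_j$ runs over [0,1], the value $B(t_i-t_j)$ is uniformly distributed on $[-\frac12,\frac12]$. So every other factor becomes $\ell^{[a]}(p_j)$. For every polynomial θ in the $\ell_i$, this gives
$$\mathcal S(\theta)=\theta(\ell)+\delta\,e^{ax}\,d\theta|_{\ell^{[a]}}(\mu).$$

Apply this to $v^\gamma$ and to $\theta_{\alpha,d}$, and use Theorem A. The background value of u is $v(\ell)$, and the forms $dv^\gamma|_{\ell^{[a]}}$ are a basis. Hence
$$\sum_ka^k\,\frac{\partial g_{\alpha,d}}{\partial u^\gamma_k}\Big|_{u=v(\ell)}=\frac{\partial\theta_{\alpha,d}}{\partial v^\gamma}(\ell^{[a]}). \tag{8}$$
By the definition of $g_{\alpha,d}$, the left side is the series in Theorem B. ∎

**The transformation for r ≤ 6.** Put $\Phi^\gamma=v^\gamma(\ell^{[a]})$, viewed as a function of $v=v(\ell)$. We have $\theta_{1,0}=\frac12\sum v^\gamma v^{r-\gamma}$. So (3) and (8) give the linearization of w(u) at a constant background, on the mode $e^{ax}$:
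$$\delta w^{r-\alpha}=\sum_\gamma\frac{\partial\Phi^\gamma}{\partial v^\alpha}\,\delta u^{r-\gamma}. \tag{9}$$
By (I1) and (3), $w^\alpha-u^\alpha$ is $\partial_x^2$ of a polynomial of weight r−1−α. For r ≤ 6 this weight is at most 4, so (9) determines w(u).

Put $z=\varepsilon^2a^2$. Up to additive constants, the nonzero differences $\Phi^\gamma-v^\gamma$ are as follows.

| r | differences |
|---|---|
| 2, 3 | none |
| 4 | $\Phi^1-v^1=\frac z{96}v^3$ |
| 5 | $\Phi^1-v^1=\frac z{60}v^3$, $\ \Phi^2-v^2=\frac z{60}v^4$ |
| 6 | $\Phi^1-v^1=z\big(\frac{v^3}{48}+\frac{(v^5)^2}{864}\big)+\frac{167z^2}{207360}v^5$, $\ \Phi^2-v^2=\frac z{36}v^4$, $\ \Phi^3-v^3=\frac z{48}v^5$ |

For r = 3, 4, 5, formula (9) returns exactly the transformations of [BG, Theorem 1.1].

For r = 6, the flat coordinates used in the table are
$$v^5=-\ell_4,\quad v^4=-\ell_3,\quad v^3=-\ell_2+\tfrac14\ell_4^2,\quad v^2=-\ell_1+\tfrac13\ell_3\ell_4,\quad v^1=-\ell_0+\tfrac16\ell_2\ell_4+\tfrac1{12}\ell_3^2-\tfrac7{216}\ell_4^3 .$$
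This is the first case in which the transformation is nonlinear:
$$w^1=u^1+\varepsilon^2\partial_x^2\Big(\frac{u^3}{48}+\frac{(u^5)^2}{864}\Big)+\frac{167\,\varepsilon^4}{207360}\,u^5_{xxxx},$$
$$w^2=u^2+\frac{\varepsilon^2}{36}u^4_{xx},\qquad w^3=u^3+\frac{\varepsilon^2}{48}u^5_{xx},\qquad w^4=u^4,\qquad w^5=u^5 .$$

**A check in genus four.** Take r = 5, $\ell=p^5$ and z = 1. Then $\ell^{[a]}=p^5-\frac16p^3+\frac1{400}p$. Its flat coordinates are $v^4=\frac16$, $v^2=\frac{11}{3600}$ and $v^1=v^3=0$. By (4), only g = 4 contributes for α = γ = 4 and d = 0. Theorem B gives
$$\int_{\overline{\mathcal M}_{4,2}}\lambda_4\mathrm{DR}_4(-1,1)\,c_{4,2}(e_4\otimes e_4)=\frac{(v^2)^2}{10}+\frac{(v^4)^4}{500}=\frac{107}{43200000}.$$
By the dilaton equation, the coefficient of $\varepsilon^8u^4u^4_8$ in $\bar g_{1,1}$ is four times this number, namely 107/10800000. This is the value found by computer in [BG].

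## 6. The quantum theorem

Set ε = 1, fix ħ ∈ ℂ*, and put ν = −iħ. Let $\mathcal A=\mathbb C[u^\alpha_k]$ and $\Lambda=\mathcal A/(\partial_x\mathcal A+\mathbb C)$. A subscript ≤N denotes the part of weight at most N. We use standard vertex algebra calculus [DK], writing $[a\,{}_z\,b]$ for the λ-bracket with variable z.

### 6.1. The quantum DR hierarchy

Write $u^\alpha=\sum_k q^\alpha_ke^{ikx}$, with $[q^\alpha_k,q^\gamma_j]=i\hbar k\,\eta^{\alpha\gamma}\delta_{k+j,0}$. Normal ordering of these modes defines a Lie bracket $[\ ,\ ]_\hbar$ on Λ.

The quantum DR Hamiltonians $\bar G_{\alpha,d}$ are defined like $\bar g_{\alpha,d}$. In Fourier variables, one replaces $(-\varepsilon^2)^g\lambda_g$ by $\sum_j(i\hbar)^j(-\varepsilon^2)^{g-j}\lambda_{g-j}$. One also sets $\bar G_{\alpha,-1}=\bar g_{\alpha,-1}$. These Hamiltonians commute [BR2].

The cycle $\mathrm{DR}_g$ is a polynomial of degree at most 2g in the weights (see [BDGR2, §2]). So (4) shows that each $\bar G_{\alpha,d}$ is a finite sum, and that
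$$\bar G_{\alpha,d}-\bar g_{\alpha,d}\in\Lambda_{\le N_{\alpha,d}-r}. \tag{10}$$

For an even Laurent series P, define the contraction
$$\mathcal C_P=\sum_{k,l}\partial_x^k\partial_y^lP(x-y)\;\eta^{\alpha\gamma}\frac\partial{\partial u^\alpha_k(x)}\frac\partial{\partial u^\gamma_l(y)} .$$
The propagator on the circle is
$$P(z)=i\hbar\sum_{k>0}ke^{ikz}=\frac{\nu}{4\sin^2(z/2)} .$$
By Wick's theorem, the two orderings of f(x) and f′(y) are the two boundary values of $e^{\mathcal C_P}f(x)f'(y)$, for any $f,f'\in\mathcal A$. Hence
$$[\bar f,\bar f']_\hbar=-i\int\operatorname*{Res}_{x=y}\,e^{\mathcal C_P}f(x)f'(y)\,dy. \tag{11}$$
The term with one contraction is $\hbar\{\bar f,\bar f'\}$, and it lowers the total weight by r+1. The term with n contractions lowers it by at least nr+1.

Let H be the Heisenberg vertex algebra with $[J^\alpha{}_z\,J^\gamma]=\nu\eta^{\alpha\gamma}z$. Identify H with $\mathcal A$ using normally ordered monomials. Its zeroth product $f_{(0)}f'$ is the residue in (11), with P replaced by $\nu/z^2$.

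The difference $\rho=P-\nu/z^2$ is even and regular at 0. Put
$$Z=\exp\Big(\frac12\sum_{k,l}(-1)^l\rho^{(k+l)}(0)\,\eta^{\alpha\gamma}\frac{\partial^2}{\partial u^\alpha_k\,\partial u^\gamma_l}\Big).$$
This operator rewrites vertex-algebra normal ordering in terms of normal ordering on the circle. It commutes with $\partial_x$, and Z−1 lowers weight by at least r+2.

Expand f(x) in its Taylor series at y. The Leibniz rule gives
$$Z\big(f(x)f'(y)\big)=e^{\mathcal C_\rho}(Zf)(x)\,(Zf')(y).$$
Together with (11), this yields
$$[Z\bar f,Z\bar f']_\hbar=-i\,Z\int f_{(0)}f'\,dx. \tag{12}$$

### 6.2. The limit of the Feigin–Frenkel hierarchy

Let R = ℂ[[τ]] and K = ℂ((τ)). We use the following results of [FF, §§4.6–4.7], expanded at the classical point. Our τ is a constant multiple of their β².

**(I4)** The W-algebra $\mathcal W$ of $\mathfrak{sl}_r$ is a graded vertex algebra over R, whose weight spaces are free of finite rank. Its reduction modulo τ is the graded algebra of differential polynomials in the $f_i$. The reduction of $\tau^{-1}[\,\cdot\,{}_z\,\cdot\,]$ is the second Gelfand–Dickey bracket. For m ≥ 1 with r ∤ m, there are pairwise commuting integrals $I_m\in\mathcal W/\partial\mathcal W$, with densities of weight m+1, such that
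$$I_m\equiv\int\operatorname{res}L^{m/r}\,dx\pmod\tau .$$

The shift L → L−c adds c times the first bracket to the second bracket, up to a nonzero normalizing constant [Di]. We scale τ so that this constant is 1. By (6), the shift is $u^1\to u^1+c$. Theorem A therefore gives
$$\frac\partial{\partial u^1}\{u^\alpha{}_z\,u^\gamma\}_2=\eta^{\alpha\gamma}z. \tag{13}$$

Choose any homogeneous lifts $U^\alpha\in\mathcal W$ of $u^\alpha=\mathcal S(v^\alpha)$. Fix an order on the fields $\partial^kU^\alpha$. By Nakayama's lemma, their ordered, normally ordered monomials form an R-basis of $\mathcal W$.

In $\mathcal W_K=\mathcal W\otimes_RK$, put $J^\alpha=U^\alpha-\delta_1^\alpha\,\nu/\tau$. The ordered monomials in the $\partial^kJ^\alpha$ form a K-basis of $\mathcal W_K$. Let $\mathcal W'$ be their R-span.

**Lemma 6.** *$\mathcal W'$ is a vertex subalgebra, and $\mathcal W'/\tau\mathcal W'=H$.*

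*Proof.* Write $[U^\alpha{}_z\,U^\gamma]=\tau Q^{\alpha\gamma}(U;z)$ in the ordered basis. Each monomial that occurs has weight at most 2r−1. So it contains at most one factor $\partial^kU^1$. Substituting $U^1=J^1+\nu/\tau$ and using (13), we get
$$[J^\alpha{}_z\,J^\gamma]=\tau Q^{\alpha\gamma}(J;z)+\nu\,\frac{\partial Q^{\alpha\gamma}}{\partial U^1}(J;z)\ \in\ \nu\eta^{\alpha\gamma}z+\tau\mathcal W'[z].$$

The coefficient of $z^n$ has weight at most $\operatorname{wt}U^\alpha+\operatorname{wt}U^\gamma-n-1$. The standard reordering induction on weight [DK] therefore shows that $\mathcal W'$ is closed under all products. It uses only the Wick formula, quasi-commutativity and quasi-associativity, which have rational coefficients.

The quotient is freely generated by the $J^\alpha$, with the Heisenberg brackets. ∎

Let $\mathcal I\subset\mathcal W_K$ be the K-span of the densities of the $I_m$, the total derivatives and the constants. Define the *limit of the Feigin–Frenkel hierarchy* to be
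$$\mathcal I_0=\text{the image of }\ \mathcal I\cap\mathcal W'\ \text{ under }\ \mathcal W'\to H=\mathcal A\to\Lambda .$$
It consists of the limits at τ = 0 of those K-linear combinations of the $I_m$ that stay finite when written in the fields $J^\alpha$.

Put $X=\bar g_{2,0}$ if r ≥ 3, and $X=\bar g_{1,1}$ if r = 2.

**Theorem 7** (precise form of Theorem C). *For every r ≥ 2,*
$$Z(\mathcal I_0)=\operatorname{span}\{\bar G_{\alpha,d}:1\le\alpha\le r-1,\ d\ge-1\}=\{\bar f\in\Lambda:[\bar f,X]_\hbar=0\}.$$

### 6.3. The classical centralizer

**Lemma 8.** *If $\bar f\in\Lambda$ and $\{\bar f,X\}=0$, then $\bar f$ is a linear combination of the $\bar g_{\alpha,d}$.*

*Proof.* Decompose $\bar f$ by the number of x-derivatives. Its lowest component is conserved by the dispersionless flow of X, which is $v_t=Y\bullet v_x$.

Here • is the product in the Frobenius algebra $\mathbb C[p]/(\partial_p\ell)$, where $e_\alpha$ corresponds to $-\partial\ell/\partial v^\alpha$ [Du]. For r ≥ 3 we have $Y=e_2=p$, and for r = 2 we have $Y=v^1e_1$. In both cases Y generates the algebra.

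*Step 1: the component without derivatives.* Suppose that a polynomial φ(v) is a conserved density. Then $\eta^{-1}\operatorname{Hess}\varphi$ commutes with multiplication by Y. So it is multiplication by its own value on $e_1$:
$$\frac{\partial^2\varphi}{\partial v^\alpha\partial v^\gamma}=c^\mu_{\alpha\gamma}\,\frac{\partial^2\varphi}{\partial v^\mu\partial v^1}. \tag{14}$$
The structure constants do not depend on $v^1$, so $\partial\varphi/\partial v^1$ also solves (14). A solution with constant $\partial\varphi/\partial v^1$ is affine.

The $\theta_{\alpha,d}$ solve (14) and form towers. By induction on the degree in $v^1$, every polynomial solution is therefore a combination of the $\theta_{\alpha,d}$ and 1. After subtracting the corresponding $\bar g_{\alpha,d}$, we may assume that $\bar f$ has no component without derivatives.

*Step 2: reduction to one field.* Suppose that the lowest component $\bar f_k$ is nonzero, with k ≥ 1 derivatives. For r = 2 the flow is already the Hopf equation, and we go to Step 3.

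For r ≥ 3, work near $\ell=p^r-rp$. Let $c_i$ be the critical points of ℓ, and use the canonical coordinates $y^i=-\ell(c_i)$. The flow is $y^i_t=c_i\,y^i_x$. At the base point the $c_i$ are distinct, and
$$\frac{\partial c_i}{\partial y^i}=\frac{\ell'''(c_i)}{2\,\ell''(c_i)^2}\ne0 ,$$
where primes denote p-derivatives.

Expand $\bar f_k$ at the base point. Its lowest nonzero Taylor component, of degree n, is conserved by the linearized flow. A term involving the fields $y^{i_1},\dots,y^{i_n}$ has a Fourier symbol, which is a polynomial on the hyperplane $\sum a_s=0$. The linearized flow multiplies this symbol by $\sum c_{i_s}a_s$. This linear form is nonzero on the hyperplane unless all the $i_s$ are equal.

So $\bar f_k$ has a nonzero restriction to some coordinate axis through the base point. That axis is invariant under the flow. In the coordinate $c=c_i$, the flow on it is $c_t=cc_x$.

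*Step 3: the Hopf equation.* The variational derivative χ of the restricted functional is nonzero and has k ≥ 1 derivatives. It satisfies $(\partial_t-c\,\partial_x)\chi=0$.

The derivation $\partial_t-c\,\partial_x$ kills c and sends $c_x$ to $c_x^2$. For n ≥ 2, it sends $\partial_x^nc$ to $(n+1)c_x\,\partial_x^nc$ plus terms without $c_x$.

Consider the monomials of χ of highest degree in $c_x$. Each is multiplied by $c_x$ times a positive integer, and all other contributions have lower degree in $c_x$. These terms cannot cancel, which is a contradiction. ∎

### 6.4. Proof of Theorem 7

Put $N_0=3$ if r ≥ 3, and $N_0=4$ if r = 2. Then X has weight $r+N_0$.

The space $\Lambda_{\le N_0}$ is two-dimensional. For r ≥ 3 it is spanned by $\int u^{r-1}dx$ and $\int u^{r-2}dx$. For r = 2 it is spanned by $\int u^1dx$ and $\int (u^1)^2dx$. These are zero modes or the generator of translations, so $\Lambda_{\le N_0}$ is central for $[\ ,\ ]_\hbar$.

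Let $\mathcal Z$ be the quantum centralizer of X, and put
$$n_N=\#\{m:1\le m<N,\ r\nmid m\}.$$

*Step 1: $\mathcal Z$ is spanned by the $\bar G_{\alpha,d}$.* By (10), X differs from a quantum DR Hamiltonian by a central element. So every $\bar G_{\alpha,d}$ lies in $\mathcal Z$.

Conversely, let $\bar f\in\mathcal Z$. By the weight count after (11), its top-weight component Poisson-commutes with X. By Lemma 8 and (10), subtracting a multiple of some $\bar G_{\alpha,d}$ lowers the weight. Induction proves the claim.

The numbers $N_{\alpha,d}-1$ run once through the positive integers not divisible by r. Hence $\dim\mathcal Z_{\le N}=n_N$.

*Step 2: $\mathcal I_0$ is commutative for the bracket of H.* We have
$$(\partial\mathcal W_K+K)\cap\mathcal W'=\partial\mathcal W'+R .$$
Indeed, suppose that $\partial y+c\in\mathcal W'$, where y has no constant term in the J-basis. If (y, c) had a pole in τ, its leading coefficient would give $\partial y_0+c_0=0$ in H. This forces $y_0=0$ and $c_0=0$, a contradiction.

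Now let $a,b\in\mathcal I\cap\mathcal W'$. By (I4) and Lemma 6, $a_{(0)}b$ lies in the left side above. So its image in Λ is zero.

*Step 3: $\dim(\mathcal I_0)_{\le N}\ge n_N$.* The $I_m$ are nonzero and have distinct weights. Therefore
$$\dim_K\mathcal I_{\le N}=n_N+\dim_{\mathbb C}(\partial_x\mathcal A+\mathbb C)_{\le N}.$$
The R-module $\mathcal I_{\le N}\cap\mathcal W'$ is saturated in $\mathcal W'_{\le N}$. So its reduction modulo τ is a subspace of $\mathcal A_{\le N}$ of this same dimension. Its image in Λ has dimension at least $n_N$.

Since $n_{N_0}=2=\dim\Lambda_{\le N_0}$, the same count shows that $(\mathcal W_K)_{\le N_0}\subset\mathcal I$.

*Step 4: $X\in\mathcal I_0$.* Take $m=r+N_0-1$. A constant multiple of $I_m$ has a density Q(U), with coefficients in R, whose reduction modulo τ is a density of X.

Substitute $U^1=J^1+\nu/\tau$. Then Q(U)−Q(J) has weight at most $N_0$, so it lies in $\mathcal I$ by Step 3. Hence $Q(J)\in\mathcal I\cap\mathcal W'$, and its image in Λ is X.

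*Conclusion.* By Steps 2 and 4 and formula (12), $Z(\mathcal I_0)$ commutes with ZX. The difference ZX−X lies in $\Lambda_{\le N_0}$ and is central. So $Z(\mathcal I_0)\subset\mathcal Z$.

The map Z is invertible and preserves the weight filtration. The dimension counts in Steps 1 and 3 therefore force $Z(\mathcal I_0)=\mathcal Z$. ∎
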